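# Exact asymptotics of quenched correlations for intermittent maps, and optimal rates on random towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of the correlation function for every sequence of Liverani–Saussol–Vaienti maps with parameters in a compact subset of $(0,1)$, with an error uniform in the sequence. For i.i.d. parameters, which may exceed $1$, this gives the exact quenched rate and its constant. On the random towers of Bahsoun, Bose and Ruziboev we replace the rate $n^{1-a+\delta}$ by the optimal rate $(\log n)^bn^{1-a}$, without assuming independence. We also answer a question of Korepanov and Leppänen on memory loss.

## 1. Introduction

### 1.1. Setting

For $\alpha>0$ the LSV map [LSV] is
$$f_\alpha(x)=x\bigl(1+(2x)^\alpha\bigr)\ \text{ on }(0,\tfrac12],\qquad f_\alpha(x)=2x-1\ \text{ on }(\tfrac12,1].$$
Let $g_\alpha$ be the inverse of its left branch. For a parameter sequence $\omega=(\omega_j)_{j\in\mathbb Z}$ and $j\le k$, put
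$$f_{j,k}=f_{\omega_{k-1}}\circ\dots\circ f_{\omega_j},\qquad g_{j,k}=g_{\omega_j}\circ\dots\circ g_{\omega_{k-1}},\qquad x_{j,k}=g_{j,k}(1).$$
Write $f^n_\omega=f_{0,n}$ and $x_n=x_{0,n}$, and let $\sigma$ be the shift.

We write $\|\cdot\|$ for the total variation norm, so mutually singular probabilities are at distance $2$. For a fixed $\eta\in(0,1]$, $\|\cdot\|_\eta$ is the $\eta$-Hölder norm on $[0,1]$. A random variable $Z$ has a *stretched exponential tail* if $\mathbb P(Z>z)\le Ce^{-z^c}$ for some $C,c>0$.

In the settings of Theorems A and B we show that
$$\mu_\omega=\lim_{j\to-\infty}(f_{j,0})_*\mathrm{Leb}$$
exists in total variation and has a continuous density $h_\omega$ on $(0,1]$. It satisfies $(f_{\omega_0})_*\mu_\omega=\mu_{\sigma\omega}$. The future correlations are
$$\mathrm{Cor}_{n,\omega}(\varphi,\psi)=\int\varphi\circ f_\omega^n\cdot\psi\,d\mu_\omega-\mu_{\sigma^n\omega}(\varphi)\,\mu_\omega(\psi),$$
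and the past correlations are $\mathrm{Cor}_{n,\sigma^{-n}\omega}$. The central quantity is
$$t_n(\omega)=\mu_\omega\bigl((0,x_n]\bigr),$$
the mass of the points that avoid $(\frac12,1]$ at times $0,\dots,n-1$.

### 1.2. Best previous results

* Bahsoun, Bose and Ruziboev [BBR] treat i.i.d. random towers with return tails $O((\log n)^bn^{-a})$. They bound quenched correlations by $C_\omega n^{1-a+\delta}$ for each $\delta>0$, where $C_\omega$ has a stretched exponential tail. They remark that $(\log n)^bn^{1-a}$ cannot be achieved while keeping information on the integrability of $C_\omega$. For i.i.d. LSV maps with parameters in $[\alpha_0,\alpha_1]\subset(0,1)$, under a condition on the law, they obtain $C_\omega n^{1-1/\alpha_0+\delta}$.

* Korepanov and Leppänen [KL1, KL2] treat sequences with $\sup_j\omega_j<1$. Suppose the lower and upper densities of $\{j:\omega_j\le\alpha\}$ are positive and sufficiently close. Then [KL2, Theorem 1.1] gives memory loss $O(n^{-1/\alpha})$ for Hölder densities, and $O(n^{1-1/\alpha})$ for densities in the LSV cone. This covers ergodic driving with $\mathbb P(\omega_0\le\alpha)>0$. They ask whether the condition on the upper density is necessary.

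* Dragičević, Hafouta and Leppänen [DHL] obtain polynomial upper bounds with constants in $L^p$, for sufficiently mixing driving and parameters bounded away from $1$.

* Lower bounds and exact asymptotics are known for a single map (Sarig [S], Gouëzel [G]) and for annealed correlations (Bahsoun and Bose [BB]).

* For i.i.d. laws allowing parameters $\ge1$, annealed decay is studied in [BQT]. Wang [W] constructs $\mu_\omega$ in this setting. He also finds the asymptotics of $\mu_\omega([0,u])$ as $u\to0$ when the law is regularly varying at its minimum.

The quenched and sequential mixing results above are all upper bounds. I know of no earlier lower bound or asymptotic formula for quenched correlations of these systems.

### 1.3. New results

**Theorem A (every sequence).** *Let $0<\alpha_0\le\alpha_1<1$ and $\kappa=\eta\alpha_0(1-\alpha_1)/(2\alpha_1)$. For every $\omega\in[\alpha_0,\alpha_1]^{\mathbb Z}$, every $n\ge1$, all Hölder $\varphi,\psi$ and every Hölder probability density $\rho$,*
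$$\mathrm{Cor}_{n,\omega}(\varphi,\psi)=t_n(\omega)\Bigl[\bigl(\varphi(0)-\mu_{\sigma^n\omega}(\varphi)\bigr)\bigl(\psi(0)-\mu_\omega(\psi)\bigr)+O\bigl(n^{-\kappa}\|\varphi\|_\eta\|\psi\|_\eta\bigr)\Bigr],\tag{1}$$
$$\sup_{\|\phi\|_\infty\le1}|\mathrm{Cor}_{n,\omega}(\phi,\psi)|=t_n(\omega)\Bigl[2\,|\psi(0)-\mu_\omega(\psi)|+O\bigl(n^{-\kappa}\|\psi\|_\eta\bigr)\Bigr],\tag{2}$$
$$\bigl\|(f^n_\omega)_*(\rho\,dx)-\mu_{\sigma^n\omega}\bigr\|=t_n(\omega)\Bigl[2+O\bigl(n^{-\kappa}\|\rho\|_\eta\bigr)\Bigr].\tag{3}$$
*Moreover $t_n(\omega)\asymp\sum_{i\le0}x_{i,n}$. All implied constants depend only on $\alpha_0,\alpha_1,\eta$.*

**Theorem B (i.i.d. parameters).** *Let $\nu$ be any compactly supported law with $\alpha_0=\min\operatorname{supp}\nu\in(0,1)$. Parameters $\ge1$ are allowed. Let $\mathbb P=\nu^{\mathbb Z}$, and define $\xi_n>0$, $\bar h$ and $\tau_n$ by*
$$\alpha_0\,n\int\xi_n^{\alpha}\,d\nu(\alpha)=1,\qquad \bar h=\int h_\omega(\tfrac12)\,d\mathbb P\in(0,\infty),\qquad \tau_n=\frac{\alpha_0\bar h}{4(1-\alpha_0)}\,n\xi_n .$$
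*Then almost surely*
$$t_n(\omega)\sim t_n(\sigma^{-n}\omega)\sim\tau_n .$$
*There are $\kappa>0$ and a random variable $C_\omega$ with a stretched exponential tail such that (1)–(3) hold at both $\omega$ and $\sigma^{-n}\omega$ with implied constant $C_\omega$, and*
$$|\mathrm{Cor}_{n,\omega}(\varphi,\psi)|+|\mathrm{Cor}_{n,\sigma^{-n}\omega}(\varphi,\psi)|\le C_\omega\,\tau_n\,\|\varphi\|_\infty\|\psi\|_\eta .\tag{4}$$

For example, suppose $\nu([\alpha_0,\alpha_0+s])\sim cs^q$ as $s\downarrow0$, with $c>0$ and $q\ge0$. Then $\int\xi^\alpha d\nu\sim c\,\Gamma(1+q)\,\xi^{\alpha_0}(\log\frac1\xi)^{-q}$ as $\xi\to0$, so
$$\tau_n\sim\frac{\alpha_0\bar h}{4(1-\alpha_0)}\bigl(c\,\Gamma(1+q)\,\alpha_0^{1+q}\bigr)^{-1/\alpha_0}\,(\log n)^{q/\alpha_0}\,n^{1-1/\alpha_0}.$$
The discrete, uniform and quadratic laws of [BBR] have $q=0,1,2$. Taking $\psi(x)=x$ in (2) shows that the rate $\tau_n$ is attained. In particular, the bound $O(n^{1-1/\alpha_0})$ is false for the uniform law.

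**Corollary C (ergodic driving).** *Let $\mathbb P$ be an ergodic shift-invariant law on $[\alpha_0,\alpha_1]^{\mathbb Z}$, with $0<\alpha_0=\operatorname{ess\,inf}\omega_0$ and $\alpha_1<1$. Almost surely, $t_n(\omega)$ and $t_n(\sigma^{-n}\omega)$ are $n^{1-1/\alpha_0+o(1)}$. If $p_0=\mathbb P(\omega_0=\alpha_0)>0$, both are asymptotic to $\tau_n$, defined as above but with $\xi_n=(\alpha_0p_0n)^{-1/\alpha_0}$.*

In these random settings, $\mu_\omega$ is the family used in the earlier papers. Indeed, let $\mu'_\omega$ be any measurable equivariant family of absolutely continuous probabilities. By (3) and $L^1$ approximation, $\|\mu'_{\sigma^n\omega}-\mu_{\sigma^n\omega}\|\to0$. Stationarity then gives $\mu'_\omega=\mu_\omega$ almost surely.

**Theorem D (the question of Korepanov and Leppänen).** *Let $0<\alpha\le\alpha_1<1$, let $\omega_j\in(0,\alpha_1]$ be arbitrary, and put $N_n=\#\{0\le j<n:\omega_j\le\alpha\}$. For Hölder probability densities $\rho,\rho'$,*
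$$\|(f^n_\omega)_*((\rho-\rho')\,dx)\|\le C(\|\rho\|_\eta+\|\rho'\|_\eta)(1+N_n)^{-1/\alpha},$$
*where $C=C(\alpha,\alpha_1,\eta)$. Suppose instead that $\rho'$ is in the LSV cone: $\rho'$ is nonincreasing, $x^{1+\alpha}\rho'$ is nondecreasing, and $\rho'=O(x^{-\alpha})$. Then the left side is $O(n(1+N_n)^{-1/\alpha})$.*

So $\liminf N_n/n>0$ alone implies both conclusions of [KL2, Theorem 1.1].

Finally, **Theorem E**, stated in Section 3, improves the abstract theorem of [BBR] to the bound $C_\omega(\log n)^bn^{1-a}$. The constant $C_\omega$ still has a stretched exponential tail, and the driving system is any invertible probability-preserving map. A matching lower bound holds whenever the return tails have exactly the assumed order.

**Method.** The coupling in Section 2 uses Young's alternating returns [Y] and the splitting of regular measures from [KKM, KL1]. We measure its duration with a general "clock" in place of elapsed time, and we apply it only to measures started at *consecutive* times. These merge one order faster than correlations decay. A telescoping sum then isolates the leading term, replacing operator renewal theory. The cone in Section 4 comes from [LSV], and the use of Hoeffding's inequality in Section 6 follows [BBR]. The error exponent $\kappa$ is not claimed to be optimal.

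## 2. Sequential towers

### 2.1. Definitions

Let $(Y,m)$ be a probability space. For each $j\in\mathbb Z$ we are given:

* a countable measurable partition $\mathcal Z_j$ of $Y$;
* a return time $R_j:Y\to\{1,2,\dots\}$, constant on the elements of $\mathcal Z_j$;
* a map $G_j:Y\to Y$ that sends each element of $\mathcal Z_j$ bijectively onto $Y$, measurably and nonsingularly in both directions, with Jacobian $JG_j$.

Set $\Delta_n=\{(y,\ell):\ell\ge0,\ R_{n-\ell}(y)>\ell\}$, and let $m_n$ be $m\times{}$counting measure on $\Delta_n$. We identify the base $Y\times\{0\}$ with $Y$. The map $F_n:\Delta_n\to\Delta_{n+1}$ sends $(y,\ell)$ to $(y,\ell+1)$ if $R_{n-\ell}(y)>\ell+1$, and to $(G_{n-\ell}y,0)$ otherwise. Put
$$F_{j,k}=F_{k-1}\circ\dots\circ F_j,\qquad P_{j,k}=(F_{j,k})_*,\qquad Q(i,s)=m(R_i>s-i).$$

The separation time $\operatorname{sep}_j(y,y')$ is $0$ if $y,y'$ lie in different elements of $\mathcal Z_j$. Otherwise it is $1+\operatorname{sep}_{j+R_j(y)}(G_jy,G_jy')$. Throughout we assume bounded distortion, with constants $D>0$ and $\gamma\in(0,1)$:

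**(T1)** $JG_j(y)/JG_j(y')\le\exp\bigl(D\gamma^{\operatorname{sep}_j(y,y')-1}\bigr)$ whenever $y,y'$ lie in the same element of $\mathcal Z_j$.

For $z=(y,\ell)$ and $z'=(y',\ell)$ on the same level of $\Delta_n$, let $d(z,z')=\gamma^{\operatorname{sep}_{n-\ell}(y,y')}$. Let $\|\psi\|_d$ be $\sup|\psi|$ plus the supremum of the $d$-Lipschitz constants of $\psi$ on the levels.

A finite measure $\rho\,m_n$ is *$c$-regular* if $\rho\ge0$ and, off a null set, $\rho(z)\le e^{c\,d(z,z')}\rho(z')$ for $z,z'$ on the same level. This property passes to limits in total variation. Put
$$A_0=\frac D{1-\gamma},\qquad A_1=A_0+\gamma,\qquad A=A_0+1,$$
so that $\gamma A_0+D=A_0$ and $\gamma A+D=A_1$. Let $\mathcal M_j$ be the set of $A$-regular probabilities carried by the base of $\Delta_j$. We use four facts.

**(R1)** If $c\ge A_0$, then $c$-regularity is preserved by $P_{n,n+1}$ and by restriction to the base or its complement. The base part of the image under $P_{n,n+1}$ is $(\gamma c+D)$-regular.

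Indeed, the new density on the base is a sum of terms $(\rho/JG)\circ(G|_Z)^{-1}$, and inverse branches multiply $d$ by $\gamma$. The other levels are simply moved up.

**(R2)** If $\lambda$ is $A$-regular, then $e^{-A}\lambda(Y)\,m\le\lambda|_Y\le e^A\lambda(Y)\,m$. This holds because $d\le1$.

**(R3)** If $\lambda$ is $A$-regular and $\lambda|_Y$ is $A_1$-regular, then $\lambda-\theta m$ is $A$-regular for $0\le\theta\le\theta_0\lambda(Y)$, where $\theta_0=(1-A_1/A)e^{-A}$.

Positivity follows from (R2). For regularity it suffices that $\theta(e^{Ad}-1)\le(e^{Ad}-e^{A_1d})\rho$ on $Y$. This follows from (R2) and the convexity bound $e^{A_1d}-1\le(A_1/A)(e^{Ad}-1)$.

**(R4)** If $\lambda\in\mathcal M_j$ and $j\le k\le s$, then $P_{j,k}\lambda\le e^Am_k$ and
$$\lambda\bigl(\text{no visit to the base at times in }(k,s]\bigr)\le e^A\sum_{i=j}^kQ(i,s).$$

Indeed, the density of $P_{j,k}\lambda$ at $(y,\ell)$ vanishes if $\ell>k-j$. Otherwise it equals the density of $P_{j,k-\ell}\lambda$ at $(y,0)$, which is at most $e^A$.

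### 2.2. Coupling with a clock

For $j<n$ define
$$\delta(j,n)=\sup\bigl\{\|P_{j,n}\lambda-P_{j+1,n}\lambda'\|:\lambda\in\mathcal M_j,\ \lambda'\in\mathcal M_{j+1}\bigr\}.$$
A *clock* with constant $B\ge1$ is a function $u(i,s)\ge0$, defined for $i\le s$ and nondecreasing under inclusion of the intervals $[i,s]$, such that
$$u(i,s)\le B(s-i),\qquad u(i_0,i_r)\le B\sum_{l=1}^ru(i_{l-1},i_l)\quad\text{for all }i_0\le\dots\le i_r .$$

**Proposition 1.** *Let $u$ be a clock, and let $p>1$, $\chi>0$, $K\ge1$. Let $L\geq1$ and $j<n$ be integers. Suppose that for all $j\le i<s\le n$,*
$$Q(i,s)\le K\min\{(s-i)^{-p},u(i,s)^{-\chi}\},\qquad (P_{i,s}m)(Y)\ge1/K\ \text{ if }s-i\ge L.$$
*Then $\delta(j,n)\le CK^C(1+u(j,n))^{-\chi}$, where $C$ depends only on $\gamma,D,p,\chi,B,L$.*

*Proof.* Since $\delta\le2$, we may assume $n\ge j+L+1$. By the triangle inequality, it suffices to bound $\|P_{i,n}\lambda-P_{j+L+1,n}m\|$ for $i\in\{j,j+1\}$ and $\lambda\in\mathcal M_i$.

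*Step 1: one coupling attempt.* A *state* is a quadruple $(i,\lambda;k,\lambda')$ with $i\ge j$, $k\ge i+L$, $\lambda\in\mathcal M_i$, and $\lambda'$ an $A_1$-regular element of $\mathcal M_k$. Its *value* is $\|P_{i,n}\lambda-P_{k,n}\lambda'\|$ if $k\le n$, and $2$ if $k>n$.

Let $k\le n$ and $\theta=\theta_0e^{-A}/K\le\frac12$. By (R2), $(P_{i,k}\lambda)(Y)\ge e^{-A}/K$. So (R1) and (R3) give
$$P_{i,k}\lambda=\theta m+(1-\theta)\tilde\lambda,\qquad\lambda'=\theta m+(1-\theta)\tilde\lambda',$$
where $\tilde\lambda$ is an $A$-regular probability on $\Delta_k$ and $\tilde\lambda'\in\mathcal M_k$.

Split $\tilde\lambda$ according to the first time $l\ge k+L$ at which the orbit is in the base, and let $w_l$ be the mass of that piece. By (R1), its normalised image $\lambda_l$ at time $l$ is an $A_1$-regular element of $\mathcal M_l$. The terms $\theta m$ cancel, so
$$\operatorname{value}(i,\lambda;k,\lambda')\le(1-\theta)\sum_lw_l\operatorname{value}(k,\tilde\lambda';l,\lambda_l).\tag{5}$$
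Put $k^+=k+L-1$. We have $\tilde\lambda\le2P_{i,k}\lambda$ and $k^+-i+1\le2(k-i)$. Hence (R4) gives, for $k^+<s\le n$,
$$\sum_{l>s}w_l\le2e^A\sum_{i'=i}^{k^+}Q(i',s)\le CK(k-i)\min\{(s-k^+)^{-p},u(k^+,s)^{-\chi}\}.\tag{6}$$

*Step 2: iteration.* The weights $w_l$ define a Markov chain of states, started at $(i,\lambda;j+L+1,m)$. Write $\mathbf P,\mathbf E$ for its law and expectation, and $\mathcal F_r$ for the history up to the $r$th state. Let $k_r$ be the later time of the $r$th state, so $k_1=j+L+1$, and put $k_0=j$. Freeze the chain once $k_r>n$. Iterating (5) bounds the initial value by
$$2\sum_{r\ge1}(1-\theta)^{r-1}\,\mathbf P(k_r>n).\tag{7}$$
Put $\bar k_r=\min(k_r,n)$, $X_r=\bar k_r-\bar k_{r-1}$ and $U_r=u(\bar k_{r-1},\bar k_r)$. If $k_r>n$, then $X_{r+1}=U_{r+1}=0$. Otherwise (6) gives
$$\mathbf E[X_{r+1}\mid\mathcal F_r]\le L+\sum_{v\ge1}\min\{1,CKX_rv^{-p}\}\le C(KX_r)^{1/p}.$$
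By Jensen's inequality, $\mathbf EX_{r+1}\le C(K\,\mathbf EX_r)^{1/p}$. Since $X_1=L+1$, we get
$$\sup_r\mathbf EX_r\le CK^{1/(p-1)}.$$

*Step 3: the clock.* Let $v\ge2B^2L$ and $k=k_r\le n$. Let $s$ be the largest integer in $[k,n]$ with $u(k,s)\le v$. The event $U_{r+1}>v$ requires $s<n$ and $k_{r+1}>s$. If $s<n$, then $v<u(k,s+1)\le B(s+1-k)$, so $s>k^+$. Moreover
$$v<u(k,s+1)\le B^2L+Bu(k^+,s),$$
so $u(k^+,s)\ge v/(2B)$. By (6), $\mathbf P(U_{r+1}>v\mid\mathcal F_r)\le CKX_rv^{-\chi}$.

Since also $U_1\le2B^2L$, it follows that $\mathbf P(U_r>v)\le CK^{p/(p-1)}v^{-\chi}$ for all $r\ge1$ and $v>0$. If $k_r>n$, then $u(j,n)\le B(U_1+\dots+U_r)$. A union bound gives
$$\mathbf P(k_r>n)\le CK^{p/(p-1)}r^{1+\chi}u(j,n)^{-\chi}.$$
Insert this in (7), and use $\sum_r(1-\theta)^{r-1}r^{1+\chi}\le CK^{2+\chi}$ and $\delta\le2$. ∎

### 2.3. Telescoping

For $z\in\Delta_0$ let $T(z)=\min\{k\ge0:F_{0,k}z\in Y\}$.

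**Lemma 2.** *Let $\lambda$ be $A_0$-regular on $\Delta_0$ and let $1\le r\le n$. Then, with an absolute constant $C$,*
$$\bigl\|P_{0,n}(1_{\{T<r\}}\psi\lambda)-\lambda(1_{\{T<r\}}\psi)\,P_{0,n}m\bigr\|\le C\|\psi\|_d\sum_{j=0}^{r-1}\lambda(j\le T<r)\,\delta(j,n).$$

*Proof.* Let $0\le k<n$ and $\lambda_k\in\mathcal M_k$. Compare $P_{k,n}\lambda_k$ with $P_{k+1,n}m$, and then telescope down to $P_{0,n}m$. This gives
$$\|P_{k,n}\lambda_k-P_{0,n}m\|\le2\sum_{j=0}^k\delta(j,n).\tag{8}$$
If $\lambda'$ is $A$-regular, then $P_{0,k}(1_{\{T=k\}}\lambda')$ is $\lambda'(T=k)$ times an element of $\mathcal M_k$, by (R1). Summing (8) over $k<r$ with these weights proves the inequality for $\lambda'$ and $\psi=1$.

For general $\psi$, scale so that $\|\psi\|_d=\frac14$. Then $(1+\psi(z))/(1+\psi(z'))\le e^{d(z,z')}$. So $(1+\psi)\lambda$ is $A$-regular and at most $2\lambda$. Now write $\psi\lambda=(1+\psi)\lambda-\lambda$. ∎

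### 2.4. A uniform return bound

Consider two more hypotheses.

**(T2)** $m_n(\Delta_n)=\sum_{i\le n}Q(i,n)\le M$ for all $n$.

**(T3)** There are $\epsilon_0>0$ and a finite set $\mathcal S$ of positive integers with gcd $1$ such that $m(R_j=s)\ge\epsilon_0$ for all $j$ and all $s\in\mathcal S$.

**Lemma 3.** *Under (T1)–(T3) there are $L\ge1$ and $c_*>0$, depending only on the constants in these hypotheses, such that $(P_{i,k}m)(Y)\ge c_*$ whenever $k-i\ge L$.*

*Proof.* Choose $L$ so that every integer $\ge L$ is a sum of elements of $\mathcal S$. Fix $k$, and put $k'=k-L$, $s_0=\min\mathcal S$ and $\epsilon_1=e^{-A}\epsilon_0$. Let $c_i=\inf_{\lambda\in\mathcal M_i}(P_{i,k}\lambda)(Y)$, so $c_k=1$. For $i<k$ and $\lambda\in\mathcal M_i$, splitting at the first return gives
$$(P_{i,k}\lambda)(Y)\ge\sum_{l=i+1}^k\lambda(R_i=l-i)\,c_l .$$
Thus $c_i\ge\epsilon_1c_{i+s}$ when $s\in\mathcal S$ and $i+s\le k$. Hence $c_i\ge\epsilon_1^{k-i}$ for $i\le k'$.

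Let $\underline c_i=\min_{i\le l\le k'}c_l$. For $i\le k'-s_0$ and $\lambda\in\mathcal M_i$, the number $w=\lambda(R_i\le k'-i)$ satisfies $w\ge\epsilon_1$ and $1-w\le e^AQ(i,k')$. Since $\log w\ge-(1-w)/w$, the displayed inequality yields
$$\underline c_i\ge\underline c_{i+1}\exp\bigl(-e^AQ(i,k')/\epsilon_1\bigr).$$
Multiplying these inequalities and using (T2), we get $\underline c_i\ge\epsilon_1^{L+s_0}\exp(-e^AM/\epsilon_1)$ for all $i\le k'$. ∎

## 3. The optimal rate on random towers

Let $\sigma$ be an invertible measure-preserving map of a probability space $(\Omega,\mathbb P)$. A *random tower* assigns data $(\mathcal Z_\omega,R_\omega,G_\omega)$ to each $\omega$. It defines a sequential tower whose data at time $j$ are those of $\sigma^j\omega$. Write $\Delta_\omega,m_\omega,F_\omega^n$ for its $\Delta_0,m_0,F_{0,n}$. Assume (T1)–(T3) with constants independent of $\omega$, and:

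**(T4)** There are $a>1$, $b\ge0$ and a random variable $n_1\ge2$ with a stretched exponential tail such that $m(R_\omega>n)\le C(\log n)^bn^{-a}$ for $n\ge n_1(\omega)$.

These assumptions follow from (P1), (P2) and (P4)–(P6) of [BBR]. We do not need their (P3), their annealed condition (P7), or independence.

**Theorem E.** *For almost every $\omega$, the limit $\hat\mu_\omega=\lim_n(F^n_{\sigma^{-n}\omega})_*m$ exists in total variation, is equivariant, and satisfies $C^{-1}m_\omega\le\hat\mu_\omega\le Cm_\omega$. There is $C_\omega$ with a stretched exponential tail such that*
$$\Bigl|\int\varphi\circ F^n_{\omega'}\cdot\psi\,d\lambda-\hat\mu_{\sigma^n\omega'}(\varphi)\,\lambda(\psi)\Bigr|\le C_\omega\|\varphi\|_\infty\|\psi\|_d\,\frac{(\log n)^b}{n^{a-1}}\tag{9}$$
*for all $n\ge2$, $\omega'\in\{\omega,\sigma^{-n}\omega\}$ and $\lambda\in\{m_{\omega'},\hat\mu_{\omega'}\}$.*

*Suppose also that $m(R_\omega>n)\ge c(\log n)^bn^{-a}$ for $n\ge n_1(\omega)$, with $c>0$. Then there is $c'>0$ such that, almost surely, for all large $n$ and both choices of $\omega'$,*
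$$\|(F^n_{\omega'})_*m-\hat\mu_{\sigma^n\omega'}\|\ge c'(\log n)^bn^{1-a}.$$
*So the rate in (9) cannot be improved, already for $\psi=1_Y$.*

In [BBR] the norms of the observables may be bounded by a random variable $K_\omega$ with a stretched exponential tail. Their estimate follows from (9), because $\sup_nn^{-\delta}K_{\sigma^{\pm n}\omega}$ again has such a tail.

*Proof.* Fix $p$ with $\max(1,a-1)<p<a$, and a small $\epsilon\in(0,\frac12)$ to be chosen. Let $n_*(\omega)$ be the least $N\ge1$ such that $n_1(\sigma^i\omega)\le(N+|i|)^\epsilon$ for all $i\in\mathbb Z$. By stationarity and a union bound, $n_*$ has a stretched exponential tail.

Let $n\ge n_*(\omega)$, and work in the sequential tower of $\omega'$. Then
$$n_1(\sigma^i\omega')\le(2n+|i|)^\epsilon\qquad(i\in\mathbb Z).\tag{10}$$
Hence $Q(i,s)\le Cn^{\epsilon p}(s-i)^{-p}$ for $0\le i<s\le n$. Apply Lemma 3 and Proposition 1, with $u(i,s)=s-i$ and $\chi=p$. We obtain
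$$\delta(j,n)\le Cn^{C_1\epsilon-p}\qquad(0\le j\le n/2),\tag{11}$$
with $C_1$ independent of $\epsilon$. Choose $\epsilon$ so that $p-(C_1+1)\epsilon>\max(1,a-1)$.

*Existence.* Take $\omega'=\sigma^{-n}\omega$ and $j=0$ in (11). It shows that $(F^n_{\sigma^{-n}\omega})_*m$ has summable increments. The limit is equivariant and $A_0$-regular. By Lemma 3 and (R2), its density on the base lies in $[c_*e^{-A},e^A]$. Equivariance carries these bounds to every level.

*Upper bound.* For $j\ge1$ we have $m_0(T\ge j)=\sum_{\ell\ge1}Q(-\ell,j-1)$. If $j\ge1+(2n)^\epsilon$, then $\ell+j-1\ge(2n+\ell)^\epsilon$. So (10) and (T4) give
$$m_0(T\ge j)\le C(\log j)^bj^{1-a}.$$
For smaller $j$ we use the bound $M$. Therefore $\sum_{j<n}m_0(T\ge j)\le Cn^{\max(0,2-a)+\epsilon}$.

Both choices of $\lambda$ are $A_0$-regular and at most $e^Am_0$. Apply Lemma 2 with $r=\lceil n/2\rceil$, and bound the contribution of $\{T\ge r\}$ by its mass. For $n$ larger than both $n_*(\omega)$ and a fixed constant,
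$$\|P_{0,n}(\psi\lambda)-\lambda(\psi)P_{0,n}m\|\le C\|\psi\|_d\Bigl((\log n)^bn^{1-a}+n^{\max(0,2-a)+(C_1+1)\epsilon-p}\Bigr).$$
The last exponent is less than $1-a$, by the choice of $\epsilon$. The case $\psi=1$, $\lambda=\hat\mu_{\omega'}$ allows us to replace $P_{0,n}m$ by $\hat\mu_{\sigma^n\omega'}$. For the remaining $n$, the left side of (9) is at most $2M\|\varphi\|_\infty\|\psi\|_d$. Thus (9) holds with $C_\omega=Cn_*(\omega)^{a-1}$.

*Lower bound.* Let $N\ge3$ be an integer. Let $E\subset\Delta_n$ be the set of points that do not visit the base at times in $(n,Nn]$. By (10), both tail bounds apply to $Q(i,Nn)$ for every $i\le n$. Hence, with constants independent of $N$,
$$\hat\mu_{\sigma^n\omega'}(E)\ge C^{-1}\sum_{i\le0}Q(i,Nn)\ge c_1(\log Nn)^b(Nn)^{1-a}.$$
On the other hand, (R4) gives
$$(P_{0,n}m)(E)\le e^A\sum_{i=0}^nQ(i,Nn)\le C_2N^{-1}(\log Nn)^b(Nn)^{1-a}.$$
Take $N\ge2C_2/c_1$ and subtract. ∎

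## 4. LSV maps and the proof of Theorem D

In this section $\omega_j\in(0,\alpha_1]$ with $\alpha_1<\infty$. Let $\mathcal K$ be the cone of nonnegative nonincreasing functions $\rho$ on $(0,1]$ for which $x^{1+\alpha_1}\rho(x)$ is nondecreasing. Every nonzero $\rho\in\mathcal K$ satisfies
$$|\log\rho(x)-\log\rho(y)|\le(1+\alpha_1)|\log x-\log y|.\tag{12}$$

**Lemma 4.**

1. *If $N$ of the parameters $\omega_j,\dots,\omega_{k-1}$ are at most $\alpha$, then $x_{j,k}\le(1+\alpha N/2)^{-1/\alpha}$.*
2. *For either inverse branch $g$ of $f_{\omega_j}$, the operator $\rho\mapsto(\rho\circ g)g'$ preserves $\mathcal K$.*
3. *Suppose all $\omega_j\ge\alpha_0$, where $0<\alpha_0<1$. Then, with $B=e^4$,*
$$g_{j,k}(y)^{-\alpha_0}\le x_{j,k}^{-\alpha_0}+B(y^{-\alpha_0}-1)\qquad(0<y\le1).\tag{13}$$

*Proof.* For $x\le\frac12$ write $z=(2x)^\alpha\le1$. Then $f_\alpha(x)=x(1+z)$ and $f_\alpha'(x)=1+(1+\alpha)z$.

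(1) Each $g_{\alpha'}$ is increasing and lies below the identity, and $g_{\alpha'}\le g_\alpha$ if $\alpha'\le\alpha$. So $x_{j,k}\le g_\alpha^N(1)$. Now use
$$x^{-\alpha}-f_\alpha(x)^{-\alpha}\ge x^{-\alpha}\,\alpha2^{-\alpha-1}z=\alpha/2 .$$

(2) Both inverse branches are increasing and concave, so $(\rho\circ g)g'$ is nonincreasing. It remains to see that $(y/g(y))^{1+\alpha_1}g'(y)$ is nondecreasing. This is clear for $g(y)=(1+y)/2$. For the left branch the expression equals $(1+z)^{1+\alpha_1}/(1+(1+\alpha)z)$, which increases with $z$ because $\alpha\le\alpha_1$.

(3) In the coordinate $x^{-\alpha_0}$, the derivative of $g_\alpha$ at the point $f_\alpha(x)$ is
$$\frac{(1+z)^{1+\alpha_0}}{1+(1+\alpha)z}\le\frac{(1+z)(1+\alpha_0z)}{1+(1+\alpha_0)z}\le1+\alpha_0z^2 .$$
Put $y_i=g_{i,k}(y)$. For $j\le i<k$ put $z_i=(2y_i)^{\omega_i}\le2y_i^{\alpha_0}$. Then
$$y_{i+1}^{\alpha_0}-y_i^{\alpha_0}\ge\tfrac12\alpha_0z_iy_i^{\alpha_0}\ge\tfrac14\alpha_0z_i^2 .$$
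So $\sum_i\alpha_0z_i^2\le4$, and $g_{j,k}$ is $e^4$-Lipschitz in this coordinate. ∎

**The first return tower.** Let $Y=(\frac12,1]$ and $m=2\,\mathrm{Leb}|_Y$, so that $(f_\alpha)_*m=\mathrm{Leb}$. Let $R_j$ and $G_j$ be the first return time and first return map to $Y$, starting at time $j$. Let $\mathcal Z_j$ be the partition into level sets of $R_j$.

The inverse branches of $G_j$ are $y\mapsto(1+g_{j+1,k}(y))/2$ for $k>j$. Their derivatives are at most $\frac12$ and belong to $\mathcal K$. Thus $|y-y'|\le2^{-\operatorname{sep}_j(y,y')}$, and (12) gives (T1) with $\gamma=2^{-\eta}$ and $D=2(1+\alpha_1)$.

The projections $\pi_n(y,\ell)=f_{n-\ell,n}(y)$ satisfy $\pi_{n+1}\circ F_n=f_{\omega_n}\circ\pi_n$, and they do not increase total variation. Since $f_\alpha'\ge1$, we have $\|\psi\circ\pi_n\|_d\le2\|\psi\|_\eta$. Finally,
$$Q(i,s)=x_{i+1,s+1}\le2x_{i,s},\qquad\{T\ge j\}=\pi_0^{-1}(0,x_j].$$

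Lebesgue measure is the projection of the $A_0$-regular measure $P_{-1,0}m$. So Lemma 2 with $r=n$ gives, for a Hölder probability density $\rho$,
$$\|(f^n_\omega)_*(\rho\,dx)-(f_\omega^n)_*m\|\le C\|\rho\|_\eta\Bigl(x_n+\sum_{j=0}^{n-1}x_j\,\delta(j,n)\Bigr).\tag{14}$$

**Proof of Theorem D.** Since $\alpha_1<1$, Lemma 4(1) gives (T2). Condition (T3) holds because $m(R_j=1)=\frac12$. So Lemma 3 applies.

Let $N(i,s)=\#\{i\le l<s:\omega_l\le\alpha\}$. Both $s-i$ and $N(i,s)$ are clocks with $B=1$. Lemma 4(1) and Proposition 1, with $p=1/\alpha_1$, give
$$x_j\le C\min\{(1+j)^{-1/\alpha_1},(1+N(0,j))^{-1/\alpha}\},$$
$$\delta(j,n)\le C\min\{(n-j)^{-1/\alpha_1},(1+N(j,n))^{-1/\alpha}\}.$$
For each $j$, one of $N(0,j)$ and $N(j,n)$ is at least $N_n/2$. Hence
$$\sum_{j<n}x_j\delta(j,n)\le C(1+N_n)^{-1/\alpha}\sum_{j<n}\bigl(x_j+\delta(j,n)\bigr)\le C(1+N_n)^{-1/\alpha}.$$
With (14), this proves the first claim.

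A density $\rho'$ in the LSV cone lies in $\mathcal K$. By Lemma 4(2) and (12), $f_{0,k}$ sends the restriction of $\rho'dx$ to $(x_{k+1},x_k]$ to a multiple of an element of $\mathcal M_k$. Also $\int_0^{x_j}\rho'\le Cx_j^{1-\alpha}$. So (8) and the same dichotomy give
$$\|(f^n_\omega)_*(\rho'dx-m)\|\le C\Bigl(x_n^{1-\alpha}+\sum_{j<n}x_j^{1-\alpha}\delta(j,n)\Bigr)\le C(1+N_n)^{1-1/\alpha}+Cn(1+N_n)^{-1/\alpha}.$$
Since $1+N_n\le2n$, the second claim follows. ∎

## 5. The leading term: proof of Theorem A

We prove a version that also allows parameters $\ge1$. Let $0<\alpha_0\le\alpha_1<\infty$ and $\alpha_0\le\beta<1$. For $\omega\in[\alpha_0,\alpha_1]^{\mathbb Z}$ put
$$K_n(\omega)=\sup\bigl\{(1+k-j)^{1/\beta}x_{j,k}:\ j\le k,\ |k|\le n\bigr\}\ge1 .$$

**Proposition 5.** *Suppose that $K_n(\omega)$ is finite for all $n$ and $K_n(\omega)=n^{o(1)}$. Then all the measures $\mu_{\sigma^k\omega}$ exist and have densities in $\mathcal K$. Formulas (1)–(3) hold with $n^{-\kappa}$ replaced by $K_n^Cn^{-\kappa}$, where $\kappa=\eta\alpha_0(1-\beta)/(2\beta)$. The constants depend only on $\alpha_0,\alpha_1,\beta,\eta$.*

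*Proof.* Write $X\preceq X'$ if $X\le CK_n^CX'$. We use the elementary bound
$$\sum_{\ell\ge0}\min\{y,K_n(1+\ell)^{-1/\beta}\}\preceq y^{1-\beta}\qquad(y>0).\tag{15}$$

*Step 1: coupling and existence.* Let $j<k$ and $|k|\le n$. The density $\rho$ of $(f_{j,k})_*m$ lies in $\mathcal K$. For $y\le\frac12$, the set $\pi_k^{-1}(0,y]$ misses the base and meets level $\ell\ge1$ in
$$\bigl(\tfrac12,\tfrac12(1+g_{k-\ell+1,k}(y))\bigr]\times\{\ell\}.\tag{16}$$
Since $g_{i,k}(y)\le\min(y,x_{i,k})$, (R4) and (15) give $\int_0^y\rho\preceq y^{1-\beta}$. This is trivial for $y>\frac12$. So there is $y\succeq1$ with $\int_0^y\rho\le\frac12$, and then
$$\tfrac12\le\rho(y)\le y^{-1-\alpha_1}\rho(1).$$
Thus $\rho\succeq1$ everywhere, and in particular $(P_{j,k}m)(Y)\succeq1$.

Let $u(i,s)=x_{i,s}^{-\alpha_0}-1$. We have $u(i,i+1)\le1$, and (13) gives $u(i,s)\le u(i,k)+Bu(k,s)$ for $i\le k\le s$. So $u$ is a clock. Proposition 1, with $L=1$, $p=1/\beta$ and $\chi=1/\alpha_0$, gives
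$$\delta(j,k)\preceq x_{j,k}\qquad(-n\le j<k\le n).\tag{17}$$

For fixed $k$, it follows that $\delta(-n,k)\le n^{-1/\beta+o(1)}$, which is summable in $n$. So $\hat\mu_k=\lim_{j\to-\infty}P_{j,k}m$ exists, is equivariant and is $A_0$-regular. It projects to $\mu_k:=\mu_{\sigma^k\omega}$. By (12), the projected densities converge locally uniformly to some $h_k\in\mathcal K$. For all $k$ we have $h_k\le2e^A$ on $Y$. For $|k|\le n$,
$$h_k\succeq1,\qquad\mu_k((0,y])\preceq y^{1-\beta}.\tag{18}$$

*Step 2: the size of $t_n$.* By (16) and equivariance,
$$t_n=\sum_{i\le0}\mu_{i-1}\Bigl(\bigl(\tfrac12,\tfrac12(1+x_{i,n})\bigr]\Bigr).\tag{19}$$
Keep only the indices with $|i|<x_n^{-\alpha_0}/(2B)$. Since $x_n^{-\alpha_0}\le1+Bn\le2Bn$, they satisfy $|i-1|\le n$. For them we also have
$$x_{i,n}^{-\alpha_0}\le1+B|i|+Bu(0,n)\le Cx_n^{-\alpha_0}.$$
Together with (18), this gives
$$x_n^{1-\alpha_0}\preceq t_n\preceq x_n^{1-\beta}.\tag{20}$$

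*Step 3: the error term.* Put $\varepsilon_n=x_n^{\eta\alpha_0(1-\beta)/2}$, so that $\varepsilon_n\preceq n^{-\kappa}$. We claim that
$$\sum_{j=0}^{n-1}(t_j-t_n)x_{j,n}\preceq t_n\varepsilon_n,\qquad\sum_{j=0}^{n-1}x_jx_{j,n}\preceq x_n\preceq t_n\varepsilon_n .\tag{21}$$
Since $h_0$ is nonincreasing, $t_j\le t_nx_j/x_n$. By (13), $x_n^{-\alpha_0}\le x_j^{-\alpha_0}+Bx_{j,n}^{-\alpha_0}$. There are two cases.

* Suppose $B(x_n/x_{j,n})^{\alpha_0}\le\frac12$. From $(x_n/x_j)^{\alpha_0}\ge1-B(x_n/x_{j,n})^{\alpha_0}$ we get $x_j/x_n-1\le C(x_n/x_{j,n})^{\alpha_0}$. Hence $x_j\le Cx_n$. Using $x_n\le x_{j,n}\le1$,
$$(t_j-t_n)x_{j,n}\le Ct_nx_n^{\alpha_0}x_{j,n}^{1-\alpha_0}\le Ct_n\min\{x_n^{\alpha_0},x_{j,n}\}.$$

* Otherwise $x_{j,n}\le Cx_n$. Using $t_j\le1$ and (20),
$$(t_j-t_n)x_{j,n}\le Cx_nt_j\le Ct_n\min\{x_n/t_n,x_j\}\preceq t_n\min\{x_n^{\alpha_0},x_j\}.$$

Summing with (15) proves the first bound in (21). In both cases $x_jx_{j,n}\le Cx_n(x_j+x_{j,n})$. With (20), this proves the second.

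*Step 4: the mass that has not escaped.* Define the probability measure
$$\zeta=t_n^{-1}(f_\omega^n)_*\bigl(\mu_0|_{(0,x_n]}\bigr).$$
Monotonicity of $h_0$ and (13) give
$$\zeta((0,y])=\frac{\mu_0((0,g_{0,n}(y)])}{t_n}\ge\frac{g_{0,n}(y)}{x_n}\ge\bigl(1+B(x_n/y)^{\alpha_0}\bigr)^{-1/\alpha_0}.$$
Take $y=\sqrt{x_n}$. Then $\zeta((y,1])\le Cx_n^{\alpha_0/2}$, while $\mu_n((0,y])\preceq x_n^{(1-\beta)/2}$ by (18). Therefore
$$|\zeta(\varphi)-\varphi(0)|\preceq\|\varphi\|_\eta\varepsilon_n,\qquad0\le2-\|\zeta-\mu_n\|\preceq\varepsilon_n .\tag{22}$$

*Step 5: conclusion.* Let $V=(f_\omega^n)_*m$, and let $\mathcal O(X)$ denote a signed measure of norm $\preceq X$. Apply Lemma 2 to $\hat\mu_0$ and $\psi\circ\pi_0$, with $r=n$. Since $\hat\mu_0(j\le T<n)=t_j-t_n$, the error is controlled by (17) and (21). On $(0,x_n]$ we have $|\psi-\psi(0)|\le\|\psi\|_\eta x_n^\eta$. Hence
$$(f_\omega^n)_*(\psi\mu_0)=\mu_0(\psi)V+t_n\psi(0)(\zeta-V)+\mathcal O(\|\psi\|_\eta t_n\varepsilon_n).$$
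The case $\psi=1$ gives $\|\mu_n-V\|\preceq t_n\preceq\varepsilon_n$. So we may replace $\zeta-V$ by $\zeta-\mu_n$. Applying the resulting formula to $1$ and to $\psi-\mu_0(\psi)$ gives
$$\mu_n-V=t_n(\zeta-\mu_n)+\mathcal O(t_n\varepsilon_n),\tag{23}$$
$$(f_\omega^n)_*(\psi\mu_0)-\mu_0(\psi)\mu_n=t_n\bigl(\psi(0)-\mu_0(\psi)\bigr)(\zeta-\mu_n)+\mathcal O(\|\psi\|_\eta t_n\varepsilon_n).\tag{24}$$
By (22), integrating $\varphi$ against (24) gives (1), and taking norms in (24) gives (2). By (14), (17) and (21),
$$\|(f_\omega^n)_*(\rho\,dx)-V\|\preceq\|\rho\|_\eta t_n\varepsilon_n$$
for every Hölder probability density $\rho$. With (22) and (23), this gives (3). ∎

**Proof of Theorem A.** Take $\beta=\alpha_1$. By Lemma 4(1), $K_n(\omega)$ is bounded uniformly in $n$ and $\omega$. So Proposition 5 gives (1)–(3). The densities $h_k$ are then uniformly bounded above and below on $Y$, so (19) gives $t_n\asymp\sum_{i\le0}x_{i,n}$. ∎

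## 6. Random parameters

Let $\omega\in[\alpha_0,\alpha_1]^{\mathbb Z}$, with $0<\alpha_0<1$ and $\alpha_1<\infty$. For $v\ge1$ put
$$S_n(v)=\alpha_0\sum_{j=0}^{n-1}v^{1-\omega_j/\alpha_0}.$$
This is nonincreasing in $v$, and its summands lie in $[0,1]$.

**Lemma 6.** *Let $v_n=n^{1+o(1)}$ and $0<\epsilon<\frac12$. The following holds for all large $n$, uniformly in $\omega$. If $S_n(\epsilon v_n)$ and $S_n(2v_n)$ are both within $\epsilon v_n$ of $v_n$, then $(2x_n)^{-\alpha_0}$ is within $2\epsilon v_n$ of $v_n$.*

*Proof.* Put $W_j=(2x_{j,n})^{-\alpha_0}$, so that $W_0\ge\dots\ge W_{n-1}=1$. For $j\le n-2$ we have $W_{j+1}=W_j(1+z)^{-\alpha_0}$, where $z=W_j^{-\omega_j/\alpha_0}\le1/W_j$. Since $\alpha_0z(1-z)\le1-(1+z)^{-\alpha_0}\le\alpha_0z$,
$$\alpha_0W_j^{1-\omega_j/\alpha_0}-W_j^{-1}\le W_j-W_{j+1}\le\alpha_0W_j^{1-\omega_j/\alpha_0}.$$
Let $w\ge1$. Summing the upper bound over the indices with $W_j>w$ gives $W_0\le w+S_n(w)$. With $w=\epsilon v_n$, we get $W_0\le(1+2\epsilon)v_n\le2v_n$.

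By Lemma 4(1), $W_j^{-1}\le C(n-j)^{-\alpha_0/\alpha_1}$. So $\sum_jW_j^{-1}=O(n^{1-c})=o(v_n)$ for some $c>0$. Summing the lower bound gives $W_0\ge S_n(2v_n)-o(v_n)\ge(1-2\epsilon)v_n$. ∎

**Proof of Theorem B.** Put $\alpha_1=\max\operatorname{supp}\nu$.

*Step 1: the points $x_{i,k}$.* Let $\Phi(\xi)=\int\xi^\alpha d\nu(\alpha)$. As $\xi\to0$, the probability $\xi^\alpha d\nu/\Phi(\xi)$ concentrates at $\alpha_0$. So $\xi\Phi'(\xi)/\Phi(\xi)\to\alpha_0$, and $\Phi$ is regularly varying at $0$ with index $\alpha_0$. Thus $\xi_n=\Phi^{-1}(1/(\alpha_0n))$ is decreasing and regularly varying with index $-1/\alpha_0$. By Karamata's theorem,
$$\sum_{k\ge n}\xi_k\sim\frac{\alpha_0}{1-\alpha_0}\,n\xi_n .\tag{25}$$
Let $v_n=\xi_n^{-\alpha_0}=n^{1+o(1)}$. For each fixed $c>0$,
$$\mathbb E\,S_n(cv_n)=\alpha_0n\,cv_n\,\Phi(c^{-1/\alpha_0}\xi_n)\sim v_n .$$
Hoeffding's inequality gives $\mathbb P(|S_n(v)-\mathbb ES_n(v)|>s)\le2e^{-2s^2/n}$ for $v\ge1$. With Lemma 6, we obtain for every $\epsilon>0$
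$$\mathbb P\bigl(|2x_n/\xi_n-1|>\epsilon\bigr)\le C_\epsilon e^{-\sqrt n}.\tag{26}$$
There are $n+1$ pairs $i\le0\le k$ with $k-i=n$. By stationarity and Borel–Cantelli, almost surely
$$x_{i,k}\sim\tfrac12\xi_{k-i}\qquad\text{as }k-i\to\infty\text{ with }i\le0\le k.\tag{27}$$

Let $Z(\omega)=\sup x_{i,k}/\xi_{k-i}$, taken over $i\le0\le k$ with $i<k$. If $Z>z\ge1$, then some pair has $x_{i,k}>\xi_{k-i}$ and $\xi_{k-i}<1/z$. The latter forces $k-i\ge cz^{\alpha_0/2}$. So (26) shows that $Z$ has a stretched exponential tail.

*Step 2: the expansions.* Fix $\beta\in(\alpha_0,1)$. Since $\xi_n\le Cn^{-1/\beta}$, we have $K_0\le1+CZ$. Also $K_n(\omega)=\max_{|k|\le n}K_0(\sigma^k\omega)$. By a union bound, $\sup_{n\ge1}n^{-\epsilon}K_{2n}(\omega)$ has a stretched exponential tail for every $\epsilon>0$.

Since $K_n(\sigma^{-n}\omega)\le K_{2n}(\omega)$, Proposition 5 gives (1)–(3) at both $\omega$ and $\sigma^{-n}\omega$. Here we halve $\kappa$, and the implied constant has a stretched exponential tail.

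By (19) and (25), $t_n(\omega)$ and $t_n(\sigma^{-n}\omega)$ are at most $CZ(\omega)\,n\xi_n$. Also $0<h_\omega(\frac12)\le2e^A$, so $\bar h\in(0,\infty)$. Now (2) gives (4), since products of variables with stretched exponential tails have such tails.

*Step 3: the constant.* By (12), uniformly in $i$,
$$\mu_i\bigl((\tfrac12,\tfrac12(1+x)]\bigr)=\tfrac x2\,h_i(\tfrac12)\,(1+O(x)).$$
So (19) and (27) give, for $\omega'\in\{\omega,\sigma^{-n}\omega\}$,
$$t_n(\omega')\sim\frac14\sum_{k\ge n}H_{n,k}\,\xi_k .$$
Here $H_{n,k}=h_{\sigma^{n-k-1}\omega}(\frac12)$ if $\omega'=\omega$, and $H_{n,k}=h_{\sigma^{-k-1}\omega}(\frac12)$ if $\omega'=\sigma^{-n}\omega$. In both cases, Birkhoff's theorem for $\sigma^{-1}$ gives, almost surely,
$$\sup_{l\ge n}\frac1l\Bigl|\sum_{k=n}^l(H_{n,k}-\bar h)\Bigr|\to0\qquad(n\to\infty).$$
Summation by parts then yields
$$\Bigl|\sum_{k\ge n}(H_{n,k}-\bar h)\xi_k\Bigr|\le o(1)\sum_{l\ge n}l(\xi_l-\xi_{l+1})=o(n\xi_n).$$
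By (25), $t_n(\omega')\sim\tau_n$. ∎

**Proof of Corollary C.** The clock bound from Section 5 gives $x_{i,k}\ge(1+B(k-i))^{-1/\alpha_0}$. For each $\alpha>\alpha_0$, Lemma 4(1) and Birkhoff's theorem in both time directions give
$$x_{i,k}\le C_{\omega,\alpha}(1+k-i)^{-1/\alpha}\qquad(i\le0\le k).$$
By Theorem A, $t_n(\omega)\asymp\sum_{i\le0}x_{i,n}$ and $t_n(\sigma^{-n}\omega)\asymp\sum_{i\le-n}x_{i,0}$. The first claim follows.

Now let $p_0>0$ and $v_n=\alpha_0p_0n$. Fix $c,s>0$, and evaluate $S_n(cv_n)/(\alpha_0n)$ at $\sigma^i\omega$, where $-n\le i\le0$. It is at least the frequency of $\alpha_0$ among $\omega_i,\dots,\omega_{i+n-1}$. It is at most the frequency of $[\alpha_0,\alpha_0+s]$ among them, plus $(cv_n)^{-s/\alpha_0}$.

Applying Birkhoff's theorem and letting $s\downarrow0$, we get $S_n(cv_n)\sim v_n$ almost surely, uniformly in these $i$. Lemma 6 gives (27) with $\xi_n=v_n^{-1/\alpha_0}$. Step 3 of the preceding proof then applies unchanged. ∎
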